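# Exact Specific Heat of a Resonant $p$-wave Fermi Gas with Uniaxial Anisotropy in the Short-Range Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the specific heat $C_V$ of a one-component Fermi gas near a split $p$-wave resonance, without any diagrammatic approximation. The usual model of this gas is shown to collapse, so we define its metastable state by excluding three-atom clusters. We then prove that, as the interaction range tends to zero, the many-body free energy converges to that of an ideal mixture of atoms and three kinds of molecules. This holds at every positive temperature, on both sides of the resonance, and for any anisotropy. It gives $C_V$, averaged over any temperature interval, in closed form, with the contribution of the molecular population imbalance as a separate term. This term is found to produce a hump or a dip even on the weak-coupling side, where no two-body bound state exists. This answers, in the short-range limit, a question left open by Inotani, van Wyk, and Ohashi. Unlike its strong-coupling counterpart, the weak-coupling anomaly decays at least as fast as $\Delta E^{-3/2}$ for a large level splitting $\Delta E$.

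## 1. Introduction

A Feshbach resonance makes the $p$-wave interaction between spin-polarized Fermi atoms tunable. In $^{40}$K and $^6$Li, the dipole interaction splits this resonance [1], so that the $p_x$-wave molecular level is separated by an energy $\Delta E$ from the $p_y$- and $p_z$-wave levels.

Inotani, van Wyk, and Ohashi [2] studied the effect of this splitting on the specific heat $C_V$, by numerically evaluating the Nozières–Schmitt-Rink (NSR) approximation [3]. On the strong-coupling side, they found dips and a hump near $T=\Delta E/2$, and traced them to the population imbalance among the molecules. They found similar structures on the weak-coupling side, and left their origin as an open problem.

Other finite-temperature treatments use the NSR scheme [4,5], the virial expansion [6], or weak-coupling perturbation theory [7]. None of these has a controlled error for the degenerate resonant gas. Rigorous results for the pressure of a spin-polarized gas concern repulsive interactions [8]. The ideal atom–molecule mixture is a familiar model [9], and is the starting point of perturbation theory in the two-channel description [10]. Its emergence from an atomic Hamiltonian has been proved for Coulomb matter, in the non-degenerate regime [11]. We know of no such proof for a resonant Fermi gas, in which both atoms and molecules can be degenerate and the molecules need not be bound.

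The purpose of this paper is to give this proof, and to use it to settle the problem posed in Ref. [2]. The small parameter is $k_{\rm F}/|k_0|$, where $k_0$ is the inverse effective range. It is about $1/30$ in $^{40}$K, and below $0.01$ in a recent $^6$Li experiment that resolved the molecular populations [12].

Section 2 defines the model and states the main result, which is proved in Sec. 3. Section 4 derives the specific heat and evaluates it at $T_{\rm c}$. Section 5 treats its temperature dependence. We set $\hbar=k_{\rm B}=m=1$ and write $\sum_{\bf p}=\int d^3p/(2\pi)^3$.

## 2. Formulation

We consider $N$ identical fermions in a cubic box, at density $n=k_{\rm F}^3/6\pi^2$, with the Hamiltonian of Ref. [2]:

$$
H=-\frac12\sum_j\nabla_j^2-\sum_{\alpha}V_\alpha,\qquad
V=\sum_{i=x,y,z}U_i|\gamma^i\rangle\langle\gamma^i|. \tag{1}
$$

Here $V_\alpha$ acts on the relative coordinate of the pair $\alpha$. The form factor is $\gamma^i_{\bf p}=p_iF_{\rm c}(p)$, with $F_{\rm c}=1/[1+(pa)^6]$, and $a$ is the interaction range. The scattering volumes $v_i$ and $k_0$ are given by

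$$
\frac1{U_i}=\frac13\sum_{\bf p}F_{\rm c}^2-\frac1{12\pi v_i},\qquad
|k_0|=8\pi\sum_{\bf p}\frac{F_{\rm c}^2}{p^2}=\frac{10}{9a}. \tag{2}
$$

We specify the interaction by the energies $E_i=-2/(|k_0|v_i)$. Uniaxial anisotropy means $E_y=E_z=E_x+\Delta E$ with $\Delta E>0$, and the weak-coupling side is $E_x>0$. In the *short-range limit*, $a\to0$ at fixed $n$ and $T$, while the $E_i$ tend to finite values.

The true equilibrium state of Eq. (1) is not a dilute gas. To see this, put the atoms in a droplet formed from a Fermi sea of radius $Q$. Two such seas displaced by $2p$ overlap by a fraction of at least $1-3p/2Q$. At resonance, the energy per atom is therefore at most

$$
\frac{3Q^2}{10}-24\,\frac{I_4-3I_5/2Q}{I_2},\qquad I_k=\int_0^\infty p^kF_{\rm c}^2\,dp. \tag{3}
$$

The integrals are $I_2=\pi/12a^3$, $I_4=\pi/18a^5$, and $I_5=1/6a^6$. For $Q=3/a$, Eq. (3) equals $(24/\pi-13.3)/a^2<-5/a^2$, and finite $E_i$ change it only by $O(1)$. The energy per atom thus diverges to $-\infty$. This is consistent with the trimers found in related models [13].

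Experiments probe a quasi-equilibrium state of atoms and dimers [14]. As is customary for metastable states [15], we describe it by a restricted ensemble: *the wave function vanishes whenever an atom has two other atoms within a distance $R$.* This leaves the two-body problem unchanged. We require only

$$
\frac{R}{a\ln(1/k_{\rm F}a)}\to\infty,\qquad k_{\rm F}R\to0. \tag{4}
$$

Up to a logarithm, $R$ may thus lie anywhere between the interaction range and the interatomic distance. Let $F=-T\ln{\rm Tr}\,e^{-H/T}$ be the free energy with this restriction and with Dirichlet walls.

**Main result.** For every $T>0$, all real $E_x,E_y,E_z$, and every $R(a)$ obeying Eq. (4),

$$
\lim_{a\to0}\ \limsup_{N\to\infty}\left|\frac FN-\mathcal F_0\right|=0,\qquad
\mathcal F_0=\sup_{2\mu<\min E_i}\left[\mu-\frac{P_0}{n}\right], \tag{5}
$$

where

$$
P_0=\frac{T}{\lambda^3}\Big[f_{5/2}(e^{\mu/T})+2^{3/2}\sum_i g_{5/2}(w_i)\Big],\qquad w_i=e^{(2\mu-E_i)/T}. \tag{6}
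$$

Here $\lambda=\sqrt{2\pi/T}$, $g_k(w)={\rm Li}_k(w)$, and $f_k(w)=-{\rm Li}_k(-w)$. The thermodynamic limit is taken first, and the result does not depend on $R$.

## 3. Free energy in the short-range limit

We prove Eq. (5) by matching lower and upper bounds. In this section $k_{\rm F}=1$, $K$ denotes constants, and $o(1)$ refers to $a\to0$, uniformly in $N$. We write $A[\phi]=\langle\phi|A|\phi\rangle$.

Fix two small numbers $\ell$ and $t_0\le1/4$, on which $K$ does not depend. Set

$$
b=t_0R/20,\qquad \eta=1/\ln^2(2t_0).
$$

We send $\ell$ and $t_0$ to zero after $a$.

*(i) Two atoms.* Let $u_i$ be the function $\gamma^i_{\bf p}/p^2$, normalized to unity. Put $\hat\gamma_i=-\nabla^2u_i$ and $\kappa=\|\nabla u_i\|^2\propto a^{-2}$. The poles of $F_{\rm c}$ satisfy $|{\rm Im}\,p|\ge1/2a$, so that

$$
|u_i|\le \frac{K\sqrt a}{r^2},\qquad |\nabla u_i|\le \frac{K\sqrt a}{r^3},\qquad
|\hat\gamma_i|\le Ka^{-7/2}e^{-r/2a}. \tag{7}
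$$

By Eq. (2), $V=\sum_i|\hat\gamma_i\rangle\langle\hat\gamma_i|/(\kappa+E_i)$. Decompose a relative wave function as

$$
\phi=\sum_ic_iu_i+\xi,\qquad c_i=\langle\hat\gamma_i|\phi\rangle/\kappa .
$$

Then $|c_i|\le K\|\phi\|$ and $\langle\nabla u_i|\nabla\xi\rangle=0$. This gives the identity

$$
\|\nabla\phi\|^2-V[\phi]=\|\nabla\xi\|^2+\sum_i\bar E_i|c_i|^2,\qquad
\bar E_i=\frac{E_i}{1+E_i/\kappa}=E_i+o(1). \tag{8}
$$

It holds for either sign of $E_i$, which is why no bound state is needed below.

*(ii) Truncation of the interaction.* Define $\tilde V$ by setting $\hat\gamma_i=0$ for $r>b$. Equation (7) and the Schwarz inequality give

$$
|V[\phi]-\tilde V[\phi]|\le Ka^{-2}e^{-b/5a}\int e^{-r/2a}|\phi|^2d^3r. \tag{9}
$$

The prefactor is $o(1)$ by Eq. (4). An allowed configuration has at most two atoms in any cube of side $R/2$, so that $\sum_\alpha e^{-r_\alpha/2a}\le KN$, where $r_\alpha$ is the separation of the pair. Replacing $V$ by $\tilde V$ therefore changes $H$ by $o(1)N$.

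*(iii) Identification of molecules.* Let ${\bf X}_\alpha$ be the midpoint of the pair $\alpha$. Let $\rho_\alpha$ be the smaller of $\ell$ and the distance from ${\bf X}_\alpha$ to the nearest other atom. Note that $\rho_\alpha$ does not depend on the relative vector ${\bf r}_\alpha$.

Call a pair *isolated* if $r_\alpha<0.6\rho_\alpha$. Two isolated pairs cannot share an atom, since the longer one would then have $\rho_\alpha\le1.5r_\alpha$.

We need cutoff functions that commute with the nonlocal operator $\tilde V$. For this purpose, introduce the auxiliary positions

$$
\tilde{\bf r}_j={\bf r}_j-\frac12\sum_{k\ne j}\sigma(|{\bf r}_j-{\bf r}_k|)({\bf r}_j-{\bf r}_k),
$$

where $\sigma$ equals 1 below $b$, vanishes above $2b$, and is linear in between. In an allowed configuration, at most one term of the sum is nonzero. Each atom is thus moved by at most $b$, and the Jacobian has norm at most 3. The quantities $\tilde r_\alpha,\tilde\rho_\alpha$ formed from these positions differ from $r_\alpha,\rho_\alpha$ by at most $2b$.

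Let $\Theta(t)$ be $0$ for $t\le t_0$, $\pi/2$ for $t\ge1/2$, and linear in $\ln t$ in between. With $\theta_\alpha=\Theta(\tilde r_\alpha/\tilde\rho_\alpha)$, define for every set $M$ of pairs

$$
\Phi_M=\prod_{\alpha\in M}\cos\theta_\alpha\prod_{\alpha\notin M}\sin\theta_\alpha. \tag{10}
$$

These functions satisfy $\sum_M\Phi_M^2=1$ and $\sum_M|\nabla\Phi_M|^2=\sum_\alpha|\nabla\theta_\alpha|^2$.

If $\theta_\alpha<\pi/2$, then $r_\alpha<\rho_\alpha/2+3b$. The restriction on the wave function implies $\max(r_\alpha,\rho_\alpha+r_\alpha/2)\ge R$. Since $b\le R/80$, we obtain

$$
\rho_\alpha\ge3R/4,\qquad r_\alpha<0.6\rho_\alpha. \tag{11}
$$

Hence $\Phi_M\neq0$ only if the pairs in $M$ are isolated, and therefore disjoint. We call them molecules, and call the other atoms unpaired.

If in addition $\theta_\alpha>0$, then $r_\alpha>t_0\rho_\alpha-4b>t_0\rho_\alpha/2$ and $\tilde r_\alpha>r_\alpha/2$. It follows that

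$$
\tfrac12|\nabla\theta_\alpha|^2\le W_\alpha\equiv\frac{K\eta}{r_\alpha^2}\,
{\bf 1}\big[t_0\rho_\alpha/2<r_\alpha<0.6\rho_\alpha\big]. \tag{12}
$$

The operator $\tilde V_\alpha$ connects only configurations with $r_\alpha\le b$ that differ in ${\bf r}_\alpha$ alone. Two such allowed configurations have the same auxiliary positions, and have $\theta_\alpha=0$. The IMS localization formula [16] for $\psi_M=\Phi_M\psi$ therefore gives, for normalized $\psi$,

$$
H[\psi]\ge\sum_M\Big\{\tfrac12\|\nabla\psi_M\|^2-\sum_{\alpha\in M}\tilde V_\alpha[\psi_M]-\sum_\alpha W_\alpha[\psi_M]\Big\}-o(1)N. \tag{13}
$$

*(iv) Unpaired atoms.* For $\alpha\notin M$, $W_\alpha\psi_M$ vanishes unless $\alpha$ is isolated, in which case both of its atoms are unpaired. Then $\psi_M$ is odd in ${\bf r}_\alpha$. On every sphere $r_\alpha={\rm const}$, the centrifugal barrier gives

$$
\int|\nabla_{{\bf r}_\alpha}\psi_M|^2\ge\int2|\psi_M|^2/r_\alpha^2 .
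$$

An atom belongs to at most one isolated pair. Thus $\sum_{\alpha\notin M}W_\alpha[\psi_M]$ is at most $K\eta$ times the kinetic energy of the unpaired atoms.

*(v) Molecules.* For $\alpha\in M$, regard $\psi_M$ as a function $\phi({\bf r}_\alpha)$, with ${\bf X}_\alpha$ and the other atoms fixed. It is odd and is supported in the ball $r<\ell$. Hardy's inequality $\|\xi/r\|\le2\|\nabla\xi\|$ and Eq. (7) give, for small $\eta$,

$$
W_\alpha[\phi]\le\tfrac12\|\nabla\xi\|^2+Ka(t_0\rho_\alpha)^{-3}\|\phi\|^2 .
$$

By Eqs. (8) and (9), the internal energy of this molecule in Eq. (13) is then at least

$$
q[\phi]-\Big[\frac{Ka}{t_0^3\rho_\alpha^3}+o(1)\Big]\|\phi\|^2,\qquad
q[\phi]\equiv\tfrac12\|\nabla\xi\|^2+\sum_i\bar E_i|c_i|^2. \tag{14}
$$

The attraction $\propto\rho_\alpha^{-3}$ is not uniformly small, but it can be absorbed by an argument due to Dyson [17]. Regard $\psi_M$ as a function of ${\bf X}_\alpha$, and divide space into the Voronoi cells of the other atoms. On a ray from the center of a cell, $\psi_M(t)$ vanishes for $t<R'=3R/4$, by Eq. (11). The Schwarz inequality gives

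$$
|\psi_M(t)|^2\le\frac1{R'}\int_0^t|\partial_{t'}\psi_M|^2\,t'^2dt'.
$$

Multiplying by $t^{-3}$ and integrating over the cells, we find

$$
\int\frac{|\psi_M|^2}{\rho_\alpha^3}\le\frac{\ln(\ell/R')}{R'}\|\nabla_{{\bf X}_\alpha}\psi_M\|^2+\frac{\|\psi_M\|^2}{\ell^3}. \tag{15}
$$

By Eq. (4), $(a/R)\ln(\ell/R')\to0$. The attraction thus costs a vanishing fraction of the center-of-mass kinetic energy, plus $o(1)$ per molecule.

*(vi) Internal levels.* Let $\epsilon_1\le\epsilon_2\le\cdots$ be the eigenvalues of $q$ on odd Dirichlet functions in the ball $r<\ell$. On the subspace $c_i=0$, which has codimension three, $q=\|\nabla\phi\|^2/2$. The min–max principle and Weyl's law give

$$
\epsilon_{j+3}\ge j^{2/3}/(K\ell^2)\qquad(j\ge1). \tag{16}
$$

For the lowest three levels, let $A$ be the bounded operator that equals $\bar E_i$ on $u_i$, and $\max_i\bar E_i$ on the orthogonal complement. Then

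$$
\sum_i\bar E_i|c_i|^2=A[\phi-\xi]\ge A[\phi]-K\|\xi\|\|\phi\|.
$$

Outside the ball, $\xi=-\sum_ic_iu_i$. Using Eq. (7) there and Hardy's inequality inside, we have $\|\xi\|\le2\ell\|\nabla\xi\|+K\sqrt{a/\ell}\,\|\phi\|$. Completing the square in $\|\nabla\xi\|$ yields $q\ge A-K\ell^2-o(1)$. Hence $\epsilon_1,\epsilon_2,\epsilon_3$ are bounded below by the ordered $E_i$, minus $K\ell^2+o(1)$.

*(vii) Lower bound.* All $\psi_M$ with the same number of molecules are related by permutations. For each number, keep one of them and multiply it by the square root of their count. Each is antisymmetric in the unpaired atoms. It is symmetric in the molecules, since exchanging two pairs is an even permutation.

This defines an isometry into the Hilbert space of a Fermi–Bose mixture with total atom number $N$. By steps (iii)–(v), $H$ is bounded below, up to $o(1)N$, by the ideal mixture with dispersions

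$$
(1-K\eta)p^2/2\quad\text{and}\quad(1-K\eta)p^2/4+\epsilon_j .
$$

By the min–max principle, the same holds for the free energy.

Fix $\mu$ with $2\mu<\min E_i$. We bound the canonical trace of the mixture by $e^{-\mu N/T}$ times the grand-canonical one, and the Dirichlet momentum sums by integrals. The levels in Eq. (16) contribute nothing as $\ell\to0$. Taking $a\to0$ and then $\ell,\eta\to0$, we obtain $\liminf F/N\ge\mu-P_0/n$. The supremum over $\mu$ is $\mathcal F_0$.

*(viii) Upper bound.* Consider the ideal mixture of Eq. (6) in a Dirichlet cube of fixed side $L$, with $N_L=\lfloor n(L+1)^3\rfloor+1$ atoms in total. Points have zero capacity in three dimensions. Smooth wave functions that vanish whenever two particles are closer than some $d>0$ are therefore dense in the energy norm. Take any finite-dimensional space of such functions, with a common $d$.

Let $u_i'$ be $u_i$, cut off radially between $d/8$ and $d/4$ and normalized. By Eqs. (7)–(9) and parity,

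$$
\langle u_i'|-\nabla^2-\tilde V|u_j'\rangle=\delta_{ij}[E_i+o(1)]. \tag{17}
$$

Replace each molecule of type $i$ by two atoms in the state $u'_i$, and antisymmetrize. Paired atoms are within $d/4$ of each other, while all other distances are at least $3d/4$. Different pairings thus have disjoint supports and are not connected by $\tilde V$. After normalization in each sector, the map is an isometry. It respects the restriction once $R<3d/4$, and it preserves the energy up to $o(1)$.

Place such cubes in the large box, separated by corridors of unit width, so that $\tilde V$ does not couple them. For large $N$, there is room for $\lfloor N/N_L\rfloor$ filled cubes and for the remaining atoms, one per cube. Applying the variational principle to product states, and then enlarging the trial space, gives

$$
\limsup_{a\to0}\,\limsup_{N\to\infty}F/N\le F_0(L,N_L)/N_L,
$$

where $F_0$ is the canonical free energy of the ideal mixture in one cube. The right side tends to $\mathcal F_0$ as $L\to\infty$, by the standard thermodynamic limit for ideal gases. This completes the proof of Eq. (5).

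## 4. Specific heat and its dependence on the anisotropy at $T_{\rm c}$

The free energy $F$ is concave in $T$, and $\mathcal F_0$ is continuously differentiable. Since derivatives of concave functions converge wherever the limit is differentiable, the entropy and energy per atom converge. Hence, for any $0<T_1<T_2$, and in the sense of Eq. (5),

$$
\int_{T_1}^{T_2}\frac{C_V}{N}\,dT\longrightarrow\int_{T_1}^{T_2}c_0\,dT,\qquad c_0=-T\,\partial_T^2\mathcal F_0. \tag{18}
$$

Such an energy difference is also how $C_V$ is evaluated in Ref. [2]. In particular, every hump or dip of $c_0$ forces one in the exact $C_V$, for small $a$ and large $N$.

Label the species by $s={\rm A},x,y,z$, where A denotes unpaired atoms. Set $E_{\rm A}=0$, $\nu_{\rm A}=1$, $\nu_i=2$, and

$$
D_k^{\rm A}=\lambda^{-3}f_k(e^{\mu/T}),\qquad D^i_k=2^{3/2}\lambda^{-3}g_k(w_i).
$$

The number equation is $n=\sum_s\nu_sD^s_{3/2}$. We define $T_{\rm c}$ by $w_x=1$, which has a solution when $E_x<2\varepsilon_{\rm F}$.

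By Eq. (8), $H$ is linear in $\bar E_i$, so $F$ is concave in $\bar E_i$ as well. Above $T_{\rm c}$, the molecular number $\langle\partial H/\partial\bar E_i\rangle$ of the interacting gas, divided by $N$, therefore converges to $D^i_{3/2}/n$. The population imbalance is thus well defined on both sides of the resonance.

The specific heat is the energy variance at fixed atom number, divided by $T^2$. For each species, the zeroth, first, and second moments of the kinetic energy, weighted by the occupation-number variance, are $D_{1/2}$, $\frac32TD_{3/2}$, and $\frac{15}4T^2D_{5/2}$. Hence, above $T_{\rm c}$,

$$
nc_0=\min_h\sum_s\Big[\tfrac{15}4D^s_{5/2}+3\tau_sD^s_{3/2}+\tau_s^2D^s_{1/2}\Big],\qquad \tau_s=\frac{E_s}T-\nu_sh. \tag{19}
$$

To complete the squares, we introduce

$$
\chi_s=\nu_s^2D^s_{1/2},\qquad h_s=\frac1{\nu_s}\Big[\frac{E_s}T+\frac{3D^s_{3/2}}{2D^s_{1/2}}\Big],
$$

together with $\chi_{\rm B}=\chi_x+2\chi_y$ and $h_{\rm B}=(\chi_xh_x+2\chi_yh_y)/\chi_{\rm B}$. The result is $c_0=c_{\rm tr}+c_{\rm dis}+c_{\rm imb}$, with

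$$
\begin{aligned}
nc_{\rm tr}&=\sum_s\Big[\frac{15}4D^s_{5/2}-\frac{9(D^s_{3/2})^2}{4D^s_{1/2}}\Big],\\
nc_{\rm dis}&=\frac{\chi_{\rm A}\chi_{\rm B}}{\chi_{\rm A}+\chi_{\rm B}}(h_{\rm A}-h_{\rm B})^2,\\
nc_{\rm imb}&=\frac{2\chi_x\chi_y}{\chi_{\rm B}}(h_y-h_x)^2 .
\end{aligned} \tag{20}
$$

These terms describe translation at frozen populations, conversion between atoms and molecules, and transfer among the molecular levels. Let $\tau=\Delta E/T$. Since $g_{3/2}/g_{1/2}$ decreases from 1 to 0 as $w$ increases,

$$
\tau\le2(h_y-h_x)\le\tau+3/2. \tag{21}
$$

Thus $c_{\rm imb}>0$ whenever $\Delta E>0$, and it vanishes for $\Delta E=0$. Above $T_{\rm c}$, all three terms are analytic in $E_x$, including at $E_x=0$, where the bound state disappears.

As $T\to T_{\rm c}$, $D^x_{1/2}$ diverges and fixes $\tau_x=0$. Equation (19) then gives $c_0$ explicitly, for every $E_x<2\varepsilon_{\rm F}$, with

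$$
\tau_{\rm A}=-E_x/2T,\qquad\tau_y=\tau_z=\tau,
$$

and with the term $\tau_x^2D^x_{1/2}$ omitted. The same expression holds below $T_{\rm c}$, where $\mu=E_x/2$ and $nc_0=T\partial_T^2P_0$. For $E_x\to-\infty$, it reduces to

$$
c_0(T_{\rm c})=\frac{\frac{15}8[\zeta(5/2)+2g_{5/2}]+3\tau g_{3/2}+\tau^2g_{1/2}}{\zeta(3/2)+2g_{3/2}},\qquad g_k=g_k(e^{-\tau}). \tag{22}
$$

This equals $0.963$ for $\tau\to0$ and $\tau\to\infty$. It is strictly larger in between, because $g_{5/2}/g_{3/2}>\zeta(5/2)/\zeta(3/2)$, and it is $1.67$ at $\tau=1$. The strong-coupling enhancement found in Ref. [2] is therefore a special case of Eq. (18), and does not rely on the NSR approximation.

## 5. Temperature dependence on both sides of the resonance

We start with the strong-coupling side. As $E_x\to-\infty$, $\chi_{\rm A}$ vanishes exponentially while $h_{\rm B}$ grows only linearly, so $c_{\rm dis}\to0$. If we then take $\Delta E/\varepsilon_{\rm F}\to\infty$ at fixed $\tau$, Eq. (20) takes the textbook Schottky form

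$$
c_0=\frac34+\frac{\tau^2}{8\cosh^2[(\tau-\ln2)/2]}. \tag{23}
$$

Its maximum obeys $\tau\tanh[(\tau-\ln2)/2]=2$. The hump thus lies at $T=0.377\Delta E$, and has the height $c_{\rm imb}=0.381$, independently of $\Delta E$. The estimate $\Delta E/2$ in Ref. [2] was obtained at $E_x=-2\varepsilon_{\rm F}$, outside this limit.

We now turn to the weak-coupling side, and take $E_x=0.4\varepsilon_{\rm F}$, with $\Delta E/\varepsilon_{\rm F}=16/15$ and $4/15$. For $|k_0|=30k_{\rm F}$, these values correspond to $(k_{\rm F}^3v_x)^{-1}=-3$ in Figs. 7(c) and 7(b) of Ref. [2], which show the unexplained hump and dip. The table follows from the number equation and Eq. (20), using the standard series for $f_k$ and $g_k$. We list $w_x$ so that each row can be checked by substitution.

| $\Delta E/\varepsilon_{\rm F}$ | $T/T_{\rm F}$ | $w_x$ | $c_{\rm tr}+c_{\rm dis}$ | $c_{\rm imb}$ | $c_0$ |
|---|---|---|---|---|---|
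| 16/15 | 0.2 | 0.787 | 1.00 | 0.09 | 1.09 |
| 16/15 | 0.4 | 0.313 | 0.98 | 0.31 | 1.29 |
| 16/15 | 1.0 | 0.0515 | 1.05 | 0.10 | 1.15 |
| 4/15 | 0.2 | 0.644 | 0.91 | 0.30 | 1.21 |
| 4/15 | 0.4 | 0.196 | 0.92 | 0.06 | 0.98 |
| 4/15 | 1.0 | 0.0369 | 1.04 | 0.01 | 1.05 |

Between $0.2T_{\rm F}$ and $T_{\rm F}$, there is a hump in the first case and a dip in the second. Neither pattern remains in the table when $c_{\rm imb}$ is removed. By Eq. (18), both structures occur in the interacting gas for small $a$, and by continuity they persist for nearby parameters. This confirms the suggestion of Ref. [2] that the imbalance mechanism also operates without a bound state.

The two sides nevertheless differ at large anisotropy. For all $E_x\ge0$, $\Delta E\ge2\varepsilon_{\rm F}$, and all temperatures in the normal state,

$$
c_{\rm imb}\le46\,(\varepsilon_{\rm F}/\Delta E)^{3/2}. \tag{24}
$$

To prove this, set $t=T/T_{\rm F}$. The number equation gives $f_{3/2}(e^{\mu/T})\le n\lambda^3=4t^{-3/2}/(3\sqrt\pi)$. The function $f_{3/2}$ is concave and increasing, with $f_{3/2}(1)=0.765>4/(3\sqrt\pi)$. Since $E_x\ge0$, it follows that $w_x\le\min(1,t^{-3})$. Consequently $w_y\le t^{-3}e^{-\tau}$, and also $w_y\le e^{-2}$, because $\tau\ge2/t$. Using Eq. (21) and $g_{1/2}(w)\le w/(1-w)$, we find

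$$
c_{\rm imb}\le\frac{2^{5/2}g_{1/2}(w_y)}{n\lambda^3}\Big(\tau+\frac32\Big)^2
\le8.7\Big(\frac{\varepsilon_{\rm F}}{\Delta E}\Big)^{3/2}\tau^{3/2}\Big(\tau+\frac32\Big)^2e^{-\tau}.
$$

The function of $\tau$ on the right has its maximum, $5.27$, at $\tau=1+\sqrt{13}/2$. This gives Eq. (24).

The hump at $T\approx0.4\Delta E$ in fact disappears. Fix $E_x$, and let $\Delta E/\varepsilon_{\rm F}\to\infty$ at fixed $\tau$. The second virial coefficient of Eq. (6) is $b_2=-2^{-5/2}+2^{3/2}\sum_ie^{-E_i/T}$. To leading order, $c_0-\frac32=n\lambda^3(\frac34b_2-Tb_2'+T^2b_2'')$, so that

$$
c_0=\frac32+\frac{8\sqrt2}{3\sqrt\pi}\Big(\frac{\varepsilon_{\rm F}}{\Delta E}\Big)^{3/2}[G(\tau)+o(1)],\qquad
G=\tau^{3/2}\Big[\frac{45}{64}+2\Big(\tau^2-3\tau+\frac34\Big)e^{-\tau}\Big]. \tag{25}
$$

The virial series is analytic, so Eq. (25) may be differentiated on compact intervals of $\tau>0$. We have

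$$
G'=\tau^{1/2}\Big[\frac{135}{128}-2\Big(\tau-\frac32\Big)\Big(\tau^2-5\tau+\frac34\Big)e^{-\tau}\Big].
$$

The subtracted term is nonpositive for $3/2\le\tau\le4.8$. For $\tau>4.8$, it is at most $2\tau^2(\tau-4.8)e^{-\tau}<0.3$. Thus $G'>0$ for all $\tau\ge3/2$. For any fixed $\tau_1>3/2$ and sufficiently large $\Delta E$, $c_0$ is therefore strictly decreasing on $\Delta E/\tau_1\le T\le2\Delta E/3$. Physically, the $p_x$-wave molecules dissociate before the upper levels become accessible.

## 6. Summary

We have proved that the metastable resonant $p$-wave Fermi gas has the free energy of an ideal atom–molecule mixture in the short-range limit. This holds at all positive temperatures, for all molecular energies, and independently of the exclusion radius in the range of Eq. (4). The limiting specific heat is given by Eq. (20).

The imbalance term in this formula accounts for the weak-coupling hump and dip whose origin was left open in Ref. [2]. It also separates the two sides of the resonance. As the splitting grows, its peak tends to $0.381$ per atom in the strong-coupling limit, whereas it is bounded by $46(\varepsilon_{\rm F}/\Delta E)^{3/2}$ on the whole weak-coupling side.

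Our proof gives no rate of convergence in $k_{\rm F}/|k_0|$. It controls $C_V$ over fixed temperature intervals, so it does not resolve a critical region that shrinks with $a$, and it does not establish superfluid order. These questions remain open.
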